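\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\einf}{\mathbb{E}_\infty}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Spaces}{\mathscr{S}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\DSm}{\mathrm{DSm}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\Corr}{\mathrm{Corr}_\varphi}
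\newcommand{\Corrtw}{\mathrm{Corr}^{\mathrm{tw}}_\varphi}
\newcommand{\Gys}{\mathrm{Gys}^{\bbR}_\varphi}
\newcommand{\Mphi}{\mathrm{M}\varphi}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\oko}{\Omega^\infty\mathrm{ko}}
\newcommand{\PShv}{\mathrm{PShv}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\thom}{\mathrm{th}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\cl}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\title[Coherent Pontryagin-Thom via zero sections]{The homotopy coherent Pontryagin-Thom isomorphism via zero sections}
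\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blakey and Keenan lift the Pontryagin-Thom isomorphism to an equivalence of $\einf$-rings between a Thom spectrum and the endomorphisms of the unit in an $\infty$-category of homotopy invariant sheaves with transfers on smooth manifolds. We give a short proof which builds the equivalence in the opposite direction. Zero sections of vector bundles orient geometric cobordism, and an orientation is a ring map out of the Thom spectrum. No 6-functor formalism is needed, and the coherent transfers on homotopical cobordism are obtained as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thom \cite{Tho54} identified cobordism groups with the homotopy groups of Thom spectra, and Quillen \cite{Qui71} recast this identification in terms of cohomology theories with Gysin maps. A Thom spectrum such as $\mathrm{MO}$ or $\mathrm{MU}$ is moreover an $\einf$-ring, and one would like its coherences to come from the disjoint union and product of manifolds. For oriented topological cobordism this is a theorem of Laures and McClure \cite{LM24}. For smooth manifolds with an arbitrary multiplicative tangential structure it is the main theorem of Blakey and Keenan \cite{BK26}, who realize geometric cobordism as the unit of an $\infty$-category of sheaves with transfers.

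Their comparison map goes from geometric cobordism to the Thom spectrum. To define it, one must first give homotopical cobordism coherent transfers along proper maps of derived manifolds. They do so with a twisted 6-functor formalism and a calculus of transfer classes. But a Thom spectrum is a colimit, so it is easier to map out of than into. A ring map out of it is a coherent system of Thom classes, and in geometric cobordism the Thom class of a vector bundle is its zero section. This article turns that remark into a proof.

\subsection{Main results}
Fix a map $\varphi:B\to\BO$ of grouplike $\einf$-monoids. Let $\Mphi$ be its Thom spectrum, and let $\Omega^*_\varphi(X)$ be the geometric cobordism ring of a manifold $X$, whose cycles are proper $\varphi$-structured maps to $X$.

In Section \ref{sec:corr} we construct a symmetric monoidal $\infty$-category $\Corr$. Its objects are manifolds with a locally constant integer twist. Its morphisms are spans $Y\leftarrow W\to X$ in which $W$ is a quasi-smooth derived manifold and $W\to Y$ is proper and $\varphi$-structured. Let $\Gys(\Sm;\Sp)$ be the $\infty$-category of homotopy invariant sheaves of spectra on $\Corr$.

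\begin{thm}\label{thm:unit}
The $\infty$-category $\Gys(\Sm;\Sp)$ is stable and presentably symmetric monoidal. Let $\unit$ be its unit. Regarding a cycle as a correspondence gives an isomorphism of graded rings
\begin{equation}
\Omega^{-*}_\varphi(X)\cong\pi_*\unit(X)
\end{equation}
for every manifold $X$, compatibly with pullbacks and Gysin maps.
\end{thm}

The main theorem is the following.

\begin{thm}\label{thm:main}
The lax symmetric monoidal functor $F(\Sigma^\infty_+(-),\Mphi):\Sm^\op\to\Sp$ refines to an $\einf$-algebra $\Gamma_\varphi$ in $\Gys(\Sm;\Sp)$, whose transfers induce the classical Gysin maps. The essentially unique map of $\einf$-algebras
\begin{equation}
\PT_\varphi:\unit\to\Gamma_\varphi
\end{equation}
is an equivalence. It induces an equivalence of $\einf$-rings $\End(\unit)\simeq\Mphi$, and it is the Pontryagin-Thom isomorphism on homotopy groups. The same conclusions hold for every other refinement which induces the classical Gysin maps.
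\end{thm}

\begin{thm}\label{thm:modules}
The functor $\Hom(\unit,-)$ induces symmetric monoidal equivalences
\begin{equation}
\Gys(\Sm;\Sp)\simeq\Mod_{\End(\unit)}\simeq\Mod_{\Mphi}.
\end{equation}
Moreover, $\Omega^\infty$ identifies these with the $\infty$-category $\Gys(\Sm;\Spaces)$ of homotopy invariant sheaves of spaces.
\end{thm}

Apart from the last sentences of Theorems \ref{thm:main} and \ref{thm:modules}, these are Theorems 1.1--1.3 and Corollary 1.4 of \cite{BK26}. One point about the definition should be stated at once. A correspondence in \cite{BK26} also carries a transfer class, which is meant to be determined by the remaining data, and we omit it. Subsection \ref{subsec:compare} explains this and one further convention, and why the statements need them.

The proof has three steps.
\begin{enumerate}
\item Maps between representable sheaves are concordance classes of correspondences. Since a sphere meets a point in a point, a formal argument then shows that twisting is suspension.
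\item Zero sections give a symmetric monoidal equivalence between twisting by a vector space $V$ and smashing with $S^V$. Twisting by a point of $B$ is trivial by construction. This gives an $\einf$-map $u:\Mphi\to\End(\unit)$.
\item The map $u$ sends Thom classes to zero sections, so it inverts the classical Pontryagin-Thom construction.
\end{enumerate}

\subsection{Relationship to other work}
The framework and the statements are due to Blakey and Keenan, and we follow them in studying the unit by means of \cite{BBP24} and \cite{Dug01}. Both proofs use the classical Pontryagin-Thom theorem. We use no result of \cite{BK26}. Their 6-functor formalisms, transfer classes, categorified Thom isomorphism and Grothendieck topologies on correspondences have no counterpart here. Their comparison of algebraic and topological K-theory is replaced by a check on stalks.

Correspondences labeled by K-theory classes, and their relation to modules over Thom spectra, come from the motivic work of Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{EHKSY20,EHKSY21}; see \cite{HO22} for the analogy with manifolds. Our construction of $\Corr$ is close in spirit to Haugseng's spans with local systems \cite{Hau18}. The formal argument in step (1) is a case of the result of Bachmann and Hoyois on invertible retracts of symmetric objects \cite[Proposition 2.1]{BH21}, which is modeled on Voevodsky's cancellation theorem. The perturbation in Proposition \ref{prop:point} is Spivak's \cite{Spi10}. The universal property in step (2) is that of Antol\'in-Camarena and Barthel \cite{AB19}.

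Hedenlund and Oldervoll \cite{HO26} prove an $\mathbb{E}_1$ analogue for flow categories. A direct geometric approach by Abouzaid and Bai is announced in \cite{BK26}.

\subsection{Outline}
Section \ref{sec:corr} constructs the correspondences and the zero section transformation. Section \ref{sec:gysin} carries out step (1) and computes the homotopy groups of $\End(\unit)$. Section \ref{sec:pt} carries out steps (2) and (3) and proves the theorems.

\subsection{Notation and terminology}
We follow \cite{HTT,HA}.
\begin{itemize}
\item \emph{Monoid} means $\einf$-monoid, and \emph{monoidal} means symmetric monoidal.
\item We identify $\infty$-categories with complete Segal spaces, and write $|A|$ for the realization of a simplicial object.
\item $\Hom$ is the mapping spectrum, $[-,-]$ is $\pi_0\Map$, and $h_c$ is the presheaf represented by $c$.
\item $\Sm$ is the category of Hausdorff, second countable smooth manifolds without boundary.
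\item $P$ is the cofiber of $B\to\oko$ in grouplike monoids. Thus $\pi_0P=\bbZ$, and $B\to\oko\to P$ is a fiber sequence.
\end{itemize}

\section{Structured correspondences}\label{sec:corr}

\subsection{Derived smooth manifolds and virtual bundles}

\begin{recollection}
We use the $\infty$-category $\DSm$ of derived smooth manifolds \cite{Spi10,CS19,Ste23,Par25} only through the following facts.
\begin{enumerate}[label=(D\arabic*)]
\item $\DSm$ is essentially small and has finite limits. It contains $\Sm$ as a full subcategory, compatibly with products and transverse pullbacks. Each object has an underlying space, taken Hausdorff and second countable, which is locally a closed subset of a Euclidean space. Passing to underlying spaces preserves finite limits. Objects and morphisms glue along open covers.
\item Let $\Perf$ be the sheafification of $S\mapsto\Perf(C(S))$, where $C(S)$ is the ring of continuous real functions. The tangent complex of $W$ gives, by extension of scalars, an object $T_W\in\Perf(W)$, which for a manifold is the tangent bundle. The functor
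\begin{equation}
\DSm_{S/}\to\Perf(S),\qquad(\sigma:S\to W)\mapsto\sigma^*T_W,
\end{equation}
is natural in $S$ and preserves finite limits.
\item $W$ is \emph{quasi-smooth} if it is locally the derived zero locus of a smooth map $\bbR^m\to\bbR^k$. A fiber product of quasi-smooth objects over a manifold is quasi-smooth \cite[Definition 2.1(4)]{Spi10}.
\item Let $W$ be compact and quasi-smooth, and let $g:W\to Y$ be a map to a manifold. Then $W$ is, over $Y$, the derived zero locus of a section of a vector bundle on an open subset of some $Y\times\bbR^m$. Indeed, $W$ admits an embedding $e$ into some $\bbR^m$ \cite[Section 3]{Spi10}, and the normal bundle property \cite[Definition 2.1(7)]{Spi10} applies to $(g,e)$.
\end{enumerate}
\end{recollection}

For a space $A$, let $\ul A$ be the constant sheaf on $\DSm$. Then $\ul A(W)$ is the space of continuous maps from $W$ to a CW model of $A$ \cite[Section 7.1]{HTT}. For a manifold this is $\Map(\Sing W,A)$.

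\begin{recollection}
Let $\Tw[n]$ be the poset of intervals $[i,j]\subset[n]$ under reverse inclusion, and let $\mathscr D$ have finite limits. An $n$-simplex of the $\infty$-category $\Span(\mathscr D)$ is a diagram $(W_{ij})$ on $\Tw[n]$ with $W_{ij}\simeq W_{ik}\times_{W_{kk}}W_{kj}$ for $i\le k\le j$ \cite{Bar17}. Its \emph{apex} is $W_{0n}$. Products make $\Span(\mathscr D)$ a monoid, functorially for functors which preserve finite limits.

We read $Y\xleftarrow{g}W\xrightarrow{f}X$ as a morphism from $Y$ to $X$. It is \emph{forward} if $g$ is an equivalence, and \emph{backward} if $f$ is. If $\mathscr D$ is stable, then $|\Span(\mathscr D)|$ is the Q-construction, a connected delooping of $\mathrm K(\mathscr D)$, and the class of an object $V$ is the loop $0\leftarrow V\to0$ \cite{BR13}.
\end{recollection}

\begin{lem}\label{lem:chi}
The delooping of the classifying map $\Vect(-)^\simeq\to\ul{\oko}$ extends uniquely to a map of presheaves of monoids
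\begin{equation}
\chi:|\Span(\Perf(-))|\to\ul{\rmB\oko}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to show that $\rmB(\Vect(-)^\simeq)\to|\Span(\Perf(-))|$ is an equivalence after sheafification. The spaces in (D1) are paracompact and locally of finite covering dimension, so this can be checked on stalks \cite[Sections 7.2.1, 7.2.3]{HTT}. Bar and Q-constructions commute with filtered colimits. So, if $A$ is the ring of germs at a point, the stalk is the delooping of the map from the group completion of the groupoid of finitely generated projective $A$-modules to $\mathrm K(\Perf(A))$. This is an equivalence by the theorems of Quillen and Gillet-Waldhausen \cite[IV.7.1, V.2.2]{Wei13}.
\end{proof}

Thus a perfect complex has a class in $\ul{\oko}$, and hence in $\ul P$, which we denote by the same letter. The \emph{normal complex} of $g:W\to Y$ is the cofiber $N_g$ of $T_W\to g^*T_Y$.

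\subsection{The \texorpdfstring{$\infty$}{infinity}-category of correspondences}
We attach structures to spans by a single adjunction.

\begin{construction}
Put $Q=\Span(\DSm)$ and $\widetilde Q(S)=\Span(\DSm_{S/})$. There are maps of monoids in simplicial presheaves on $\DSm$,
\begin{equation}
Q\xleftarrow{\ p\ }\widetilde Q\xrightarrow{\ \tau\ }\ul{\rmB P}.
\end{equation}
Here $p$ forgets the map from $S$, while $\tau$ applies $\sigma\mapsto\sigma^*T_W[1]$, then $\chi$, and then $\oko\to P$. The fiber of $p$ over a simplex is represented by its apex. For a simplicial space $A\to Q$, put
\begin{equation}
\Phi(A)=|A\times_Q\widetilde Q|\simeq\colim_{\Delta^k\to A}(\text{apex of }\Delta^k\to Q)\ \in\PShv(\DSm).
\end{equation}
Using $\tau$, we regard $\Phi$ as a colimit-preserving functor from simplicial spaces over $Q$ to presheaves over $\ul{\rmB P}$.

Both are slices over monoids, and so are monoidal. The functor $\Phi$ is monoidal, because the apex of a product is the product of the apexes and realization preserves finite products. Its right adjoint is therefore lax monoidal, and sends the unit $0:*\to\ul{\rmB P}$ to a monoid $\N\to Q$. By adjunction:
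\begin{itemize}
\item[$(*)$] A lift of $A\to Q$ to $\N$ is a null-homotopy of $\tau:\Phi(A)\to\ul{\rmB P}$. The same holds for monoids and monoid maps.
\end{itemize}
\end{construction}

\begin{lem}\label{lem:segal}
$\N$ is a monoidal $\infty$-category. A backward span has a unique lift to $\N$ with any prescribed source, and this lift is coCartesian.
\end{lem}

\begin{proof}
Fix an $n$-simplex $(W_{ij})$ of $Q$, and let $A$ be $\Delta^n$ or its spine. The apex of a simplex of $A$ depends only on the interval it spans. The resulting functor from the opposite of the category of simplices of $A$ to $\Tw[n]$ is cofinal, since $A\cap\Delta^{[i,j]}$ is contractible for all $i\le j$. So $\Phi(A)\simeq\colim W_{ij}$ in both cases, and by $(*)$, $\N$ inherits the Segal condition from $Q$. A map to $Q$ from the nerve $I$ of the walking isomorphism is constant, at $X$ say. Then $\Phi(I)\simeq|I|\times X\simeq X$, so $\N$ is complete.

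For a backward edge $Y\leftarrow W=W$ we have $\Phi(\Delta^1)\simeq Y\sqcup_WW\simeq Y$, which gives the unique lift. Suppose it is the first edge of a $2$-simplex with second edge $W\leftarrow W'\to X$. Then $\Phi(\Lambda^2_0)\to\Phi(\Delta^2)$ is an equivalence, both sides being $Y\sqcup_{W'}X$. So the lift is coCartesian.
\end{proof}

We unwind the construction. On forward spans, $\tau$ factors through the contractible monoid $|\Perf(S)|$. So it has a canonical null-homotopy there, and any other differs from this one by a map to $\ul P$. Hence the part of $\N$ over forward spans is the monoidal $\infty$-category $\DSm_{/P}$ of pairs $(X,\xi)$ with $\xi\in\ul P(X)$. The product is $(X\times Y,\xi+\eta)$.

Now take any span $Y\xleftarrow{g}W\xrightarrow{f}X$. Compose the span $g^*T_Y[1]\leftarrow T_W[1]\to f^*T_X[1]$ with the forward spans from $0$ and to $0$. The result is
\begin{equation}\label{eq:loop}
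0\leftarrow N_g\to0.
\end{equation}
So a morphism $(Y,\eta)\to(X,\xi)$ of $\N$ is a span together with a path
\begin{equation}\label{eq:structure}
g^*\eta+N_g\simeq f^*\xi\quad\text{in }\ul P(W).
\end{equation}
Paths are composed using the cofiber sequence for the normal complex of a composite. If $\eta$ and $\xi$ are integers, the path is a lift of $N_g+\eta-\xi$ to $B$. In other words, $g$ has codimension $\xi-\eta$ and its stable normal bundle is given a $\varphi$-structure.

\begin{defin}
Let $\Corrtw\subset\N$ have as objects the pairs $(X,\xi)$ with $X$ a manifold, and as morphisms those with $W$ quasi-smooth and $g$ proper. We call these morphisms \emph{correspondences}. Let $\Corr\subset\Corrtw$ be the full subcategory of pairs $(X,d)$ with $d:X\to\bbZ$ locally constant. Both are monoidal subcategories, by (D1) and (D3). We abbreviate $(X,0)$ to $X$.
\end{defin}

\subsection{Zero sections}
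Let $\VB$ be the category of smooth vector bundles $E\to X$ over manifolds and fiberwise isomorphisms covering smooth maps. It is monoidal under the external sum. There are two monoidal functors $\VB\to\Sm_{/P}\to\Corrtw$: the total space $(E,0)$, and the twisted base $(X,E)$.

\begin{lem}\label{lem:zero}
The spans $E\leftarrow X=X$ given by the zero sections, with their tautological structures, form a monoidal natural transformation $z:(E,0)\to(X,E)$.
\end{lem}

\begin{proof}
The zero sections form a monoidal transformation $X\to E$ of functors $\VB\to\Sm$, whose naturality squares are transverse pullbacks. Read as backward spans, they form a monoidal transformation $E\to X$ in $Q$. By Lemma \ref{lem:segal}, the monoidal $\infty$-category of arrows of $\N$ over backward spans is equivalent to that of backward spans with a lifted source. So the transformation lifts uniquely to a monoidal transformation $(E,0)\to(X,\xi_E)$. By $(*)$, the twist $\xi$ is a monoid map $\colim_{\VB}X\to\ul P$, and we must identify it.

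The value of $\colim_{\VB}X$ at $S$ is the classifying space of the monoidal category of pairs $(E,\sigma:S\to X)$. On this category the same backward spans form a monoidal transformation in $\widetilde Q(S)$, naturally in $S$. We thus have a transformation in $\N\times_Q\widetilde Q$, where $\tau$ is null by the definition of $\N$. It follows that $\sigma^*\xi_E$ is the loop obtained by applying $\tau$ and closing up with the canonical null-homotopies at both ends. As in \eqref{eq:loop}, this is the image of $0\leftarrow\sigma^*N\to0$, where $N$ is the normal bundle of the zero section. The isomorphism $N\cong E$ is natural and monoidal. So by the definition of $\chi$, the monoid map $\xi$ is the classifying map of $E$.
\end{proof}

\subsection{Comparison of definitions}\label{subsec:compare}
The $\infty$-category $\mathrm{TrCor}^{\mathrm{ex}}_\varphi(\Sm)$ of \cite[Section 5.4]{BK26} corresponds to $\Corr^\op$, with $(X,d)$ written there as $(X,-d)$. Quasi-smooth objects are said there to have amplitude at most $1$. Structures are placed there on the stable relative tangent bundle, which is the negative of the stable normal bundle. This is equivalent because $B$ is grouplike. The Koszul sign in the symmetry of $(*,1)\otimes(*,1)$ is recorded here by a $\varphi$-structure on the point. Two further differences deserve comment.

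\begin{warning}[Transfer classes]
A morphism in \cite{BK26} includes a transfer class $\theta$, which is used to define $\Gamma_\varphi$. It is meant to carry no information: it is asserted to be the classical transfer for smooth maps \cite[Section 5.3]{BK26}, and it is discarded when the unit is identified with cobordism \cite[Section 6.4]{BK26}. We take this as the definition, and so omit $\theta$.

The condition written there, that $\theta$ be locally standard, does not suffice by itself. Let $W$ be the derived zero locus of the zero function on $S^1$. It has virtual dimension $0$ and is null-cobordant. A transfer class for $W\to*$ is an element of $\Mphi_0(S^1)$, and its restriction to an open arc lies in $\pi_{-1}\Mphi=0$. So every class is locally standard, including the class of a point, which would send $W$ to $1\in\pi_0\Mphi$ instead of $0$. Remark \ref{rem:decorated} shows that Theorem \ref{thm:main} carries over to any way of retaining $\theta$ for which Theorem \ref{thm:unit} is true.
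\end{warning}

\begin{warning}[Continuity]
For us a $\varphi$-structure on $W$ is a continuous lift, whereas \cite{BK26} uses lifts on $\Sing W$. These agree for manifolds. But a derived manifold can be a Cantor set, and then a lift on $\Sing W$ need not extend to a neighborhood in an ambient manifold. Such an extension is needed to perturb $W$ to a structured manifold, both in \cite[Section 6.4]{BK26} and in Proposition \ref{prop:point}.
\end{warning}

\section{Gysin sheaves}\label{sec:gysin}

In this section, $\C$ denotes either $\Corr$ or $\Corrtw$. Proposition \ref{prop:recognition} will show that the choice does not matter.

\subsection{Homotopy invariant Gysin sheaves}

\begin{defin}
A presheaf $F$ on $\C$ is a \emph{Gysin sheaf} if $U\mapsto F(U,\xi|_U)$ is a sheaf on $X$ for every object $(X,\xi)$. It is \emph{homotopy invariant} if it inverts the projections $(X\times\bbR,\xi)\to(X,\xi)$. Let $\G=\Gys(\Sm;\Spaces)$ be the $\infty$-category of homotopy invariant Gysin sheaves of spaces. The $\infty$-category of such sheaves of spectra is $\Gys(\Sm;\Sp)\simeq\G\otimes\Sp$.
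\end{defin}

\begin{recollection}\label{rec:sheaves}
We need two theorems about sheaves of spaces on $\Sm$.
\begin{enumerate}
\item The localization of $\PShv(\Sm)$ at open covers and the projections $X\times\bbR\to X$ is $\Spaces$. The localization functor extends $\Sing$, and we give it the same name \cite{Dug01}.
\item Let $\Delta^k_{\rm sm}\subset\bbR^{k+1}$ be the hyperplane $\sum x_i=1$, and put $\mathrm HF=|F(-\times\Delta^\bullet_{\rm sm})|$. If $F$ is a sheaf, then $\mathrm HF$ is a homotopy invariant sheaf \cite[Theorems 1.1, 1.2]{BBP24}.
\end{enumerate}
\end{recollection}

Open covers and projections are stable under products with any object. So $\G$ is a localization of $\PShv(\C)$ compatible with Day convolution, and it is presentably monoidal. Write $L$ for the localization functor, $M:\C\to\G$ for the monoidal functor $c\mapsto Lh_c$, and $\unit=M(*)$. Since $(*,p)\otimes(*,-p)\simeq(*,0)$, each $M(*,p)$ is invertible.

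The presheaves with $F(\varnothing)\simeq*$ form an intermediate monoidal localization $\PShv_0(\C)$, which contains the representables. The presheaf $h_\varnothing$ is terminal and is initial in $\PShv_0(\C)$. So $\PShv_0(\C)$ and $\G$ are pointed, and $\Sm\to\C$ extends to monoidal left adjoints
\begin{equation}\label{eq:adjoints}
\PShv(\Sm)_*\to\PShv_0(\C)\to\G.
\end{equation}
By Recollection \ref{rec:sheaves}(1), the composite is $A\mapsto\Sing(A)\wedge\unit$. In particular, $M(X)\simeq\Sing(X)_+\wedge\unit$ as monoidal functors on $\Sm$.

Two correspondences $c'\to c$ are \emph{concordant} if they are the restrictions to $0$ and $1$ of a correspondence $c'\otimes\bbR\to c$.

\begin{prop}\label{prop:maps}
For $c,c'\in\C$ we have $\Map_\G(Mc',Mc)\simeq|\Map_\C(c'\otimes\Delta^\bullet_{\rm sm},c)|$. In particular, $[Mc',Mc]$ is the set of concordance classes of correspondences $c'\to c$.
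\end{prop}

\begin{proof}
Define $\mathrm H$ on $\PShv(\C)$ by the same formula as before. We show that $h_c\to\mathrm Hh_c$ is an $L$-equivalence to an object of $\G$.

For any $F$, a smooth contraction of $\Delta^k_{\rm sm}$ makes $F\to F(-\otimes\Delta^k_{\rm sm})$ an $\bbR$-homotopy equivalence, and hence an $L$-equivalence. Taking the colimit over $k$ shows that $F\to\mathrm HF$ is an $L$-equivalence.

For $Y\in\Sm$, let $\mathcal M(Y)$ be the space of pairs of a twist $\eta\in\ul P(Y)$ and a correspondence $(Y,\eta)\to c$. This is a sheaf on $\Sm$. Indeed, spans glue by (D1), properness and quasi-smoothness are local on $Y$, and paths as in \eqref{eq:structure} glue because $\ul P$ is a sheaf. By Recollection \ref{rec:sheaves}(2), $\mathrm H\mathcal M\to\mathrm H\ul P\simeq\ul P$ is a map of homotopy invariant sheaves. The simplicial space $\ul P(Y\times\Delta^\bullet_{\rm sm})$ is constant and colimits of spaces are universal, so the fiber over $\eta\in\ul P(Y)$ is $\mathrm Hh_c(Y,\eta)$. Descent and homotopy invariance pass to these fibers, so $\mathrm Hh_c\in\G$.

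Finally, concordance is already an equivalence relation, since concordances can be reparametrized and glued.
\end{proof}

\subsection{Cancellation}

\begin{construction}[Supports]\label{con:supports}
The right adjoint of the first functor in \eqref{eq:adjoints} sends $h_c$ to its restriction to $\Sm$, pointed by the empty correspondence. The empty correspondence is a contractible component of each mapping space. So, for presheaves of sets $A_0\subset A$ on $\Sm$, the map
\begin{equation}\label{eq:supports}
\Map_*(A/A_0,h_c)\to\Map(A,h_c)
\end{equation}
is an inclusion of components. Its image consists of the maps which send $A_0$ to the empty correspondence. Each such map therefore induces a map $\Sing(A/A_0)\wedge\unit\to Mc$.
\end{construction}

Let $n\ge1$ and $S^n=\bbR^n\cup\{\infty\}$. Consider the correspondences
\begin{equation}
(*,n)\xrightarrow{\ s_n\ }S^n\xrightarrow{\ r_n\ }(*,n)
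\end{equation}
with underlying spans $*\leftarrow S^n=S^n$ and $S^n\leftarrow\{0\}\to*$. Structure $r_n$ by the standard framing of $\bbR^n$, and $s_n$ by a stable framing of $S^n$ which extends it. Then $r_ns_n$ is the identity. Since $r_n$ is empty over the contractible set $S^n\setminus0$, we obtain maps
\begin{equation}
M(*,n)\xrightarrow{\ s\ }S^n\wedge\unit\xrightarrow{\ r\ }M(*,n),\qquad rs\simeq1.
\end{equation}

\begin{prop}\label{prop:cancel}
The maps $r$ and $s$ are inverse equivalences. Consequently $\G$ is stable, and $\Omega^\infty:\Gys(\Sm;\Sp)\to\G$ is a monoidal equivalence.
\end{prop}

\begin{proof}
Put $T=S^n\wedge\unit$ and $\Lambda=M(*,n)$, and write $\beta$ for the symmetry. The swap on $S^n\wedge S^n$ is homotopic to $\epsilon\wedge1$, where $\epsilon$ has degree $(-1)^n$. So the endomorphism $(1\otimes r)\,\beta_{T,T}\,(1\otimes s)$ of $T\otimes\Lambda$ is $\epsilon\otimes rs$, which is invertible. By naturality of $\beta$, the same endomorphism is
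\begin{equation}
(s\otimes1_\Lambda)\,(1_\Lambda\otimes r)\,\beta_{T,\Lambda}.
\end{equation}
Thus $1_\Lambda\otimes r$ has a left inverse. It also has the right inverse $1_\Lambda\otimes s$. Since $\Lambda$ is invertible, $r$ is an equivalence.

Taking $n=1$, we see that $\Sigma\simeq M(*,1)\otimes-$ is an equivalence. So $\G$ is stable \cite[Corollary 1.4.2.27]{HA}, and $\G\otimes\Sp\simeq\G$.
\end{proof}

Under this equivalence, $F\in\G$ corresponds to the sheaf of spectra $c\mapsto\Hom(Mc,F)$, and we no longer distinguish the two. We have $M(*,d)\simeq\Sigma^d\unit$ for all $d\in\bbZ$. Put $R=\End(\unit)$.

\subsection{Recognition}

\begin{prop}\label{prop:recognition}
The functor $\Hom(\unit,-)$ induces a monoidal equivalence $\G\simeq\Mod_R$. The inclusion $\Corr\subset\Corrtw$ induces a monoidal equivalence between the two versions of $\G$.
\end{prop}

\begin{proof}
By \cite[Proposition 7.1.2.7]{HA}, the first claim holds if $\unit$ is a compact generator. Using a good cover of $X$, we can write $M(X,\xi)$ as a colimit of objects $M(*,d)\simeq\Sigma^d\unit$. So $\unit$ generates.

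Put $e=\Hom(\unit,-)$. We claim that $e\circ M:\C\to\Sp$ is a homotopy invariant cosheaf. As $e$ is exact, only directed unions of open sets need checking. By Proposition \ref{prop:maps}, $\pi_deM(X,\xi)$ is the set of concordance classes of correspondences $(*,d)\to(X,\xi)$. Their apexes are compact. A concordance also has compact image in $X$ once it is pulled back along a map $\bbR\to[0,1]$ fixing $0$ and $1$. So these sets commute with directed unions, which proves the claim.

The left Kan extension of $e\circ M$ to $\PShv(\C)$ therefore inverts $L$-equivalences, and restricts to a colimit-preserving functor $e':\G\to\Sp$. It comes with a map $e'\to e$ which is an equivalence on each $Mc$, and in particular on $\unit$. By the Yoneda lemma, $\Omega^\infty e'\to\Omega^\infty e=\Map(\unit,-)$ has a section. So $\Map(\unit,-)$ is a retract of a functor which preserves filtered colimits, and $\unit$ is compact.

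For the second claim, the inclusion induces a monoidal left adjoint which commutes with $M$. By the first claim, it is base change along the induced map between the two rings $R$. This map is an isomorphism on $\pi_dR=[M(*,d),\unit]$ by Proposition \ref{prop:maps}, since $\Corr$ is a full subcategory.
\end{proof}

\subsection{Gysin sheaves and cobordism}
A cycle for $\Omega^d_\varphi(X)$ is a correspondence $X\to(*,d)$ with smooth apex. A cobordism is a correspondence $X\times\bbR\to(*,d)$ with smooth apex transverse to $X\times\{0,1\}$. So there is a tautological map
\begin{equation}
t:\Omega^d_\varphi(X)\to[M(X),M(*,d)]\cong\pi_{-d}\unit(X)\cong R^d(X).
\end{equation}
A proper $\varphi$-structured map $g:W\to X$ of codimension $d$ is also a backward correspondence $X\to(W,d)$. It therefore induces a Gysin map $g_!$ on the homotopy groups of every object of $\G$. On both sides of $t$, Gysin maps are given by composition of correspondences. So $t$ commutes with them, and $t(g)=g_!(1)$.

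\begin{prop}\label{prop:point}
The map $t$ is bijective for $X=*$.
\end{prop}

\begin{proof}
Let $Y$ be a closed manifold and $A\subset Y$ a finite set. Consider a correspondence $Y\to(*,d)$ whose apex $W$ is smooth over a neighborhood of $A$. We claim that it is concordant to one with smooth apex, by a concordance which is constant near $A$.

By (D4), $W$ is the zero locus of a section $\zeta$ of a bundle $E$ on an open set $U\subset Y\times\bbR^m$. The normal complex is the cofiber of $d\zeta:\bbR^m\to E|_W$, so the structure is a path $E-m\simeq d$ in $\ul P(W)$. Now $\ul P(W)$ is the filtered colimit of the values of $\ul P$ on the neighborhoods of $W$ \cite[Corollary 7.1.5.6]{HTT}. After shrinking $U$, the path therefore extends over $U$.

The section $\zeta$ is transverse to zero near $A$ and has no zeros outside the compact set $W$. Choose $\zeta'$ transverse to zero, and equal to $\zeta$ near $A$ and outside a compact set. The derived zero locus of $(1-x)\zeta+x\zeta'$ in $U\times\bbR$ is proper over $Y\times\bbR$. Its normal complex is again the cofiber of a map $\bbR^m\to E$, so the extended path gives it a structure. This is the required concordance.

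By Proposition \ref{prop:maps}, the case $Y=*$, $A=\varnothing$ shows that $t$ is surjective. For injectivity, let $W_0$ and $W_1$ be concordant smooth cycles. Pull the concordance back along a smooth map $S^1\to\bbR$ which is constantly $0$ near a point $a_0$ and constantly $1$ near a point $a_1$. Apply the claim with $Y=S^1$ and $A=\{a_0,a_1\}$. Over an arc from $a_0$ to $a_1$, the resulting manifold is a structured cobordism from $W_0$ to $W_1$.
\end{proof}

\section{Homotopy coherent Pontryagin-Thom}\label{sec:pt}

By Proposition \ref{prop:recognition}, we may compute with $\C=\Corrtw$.

\subsection{The coherent Thom isomorphism}

\begin{recollection}\label{rec:J}
Let $\V\subset\VB$ be the full monoidal subcategory of bundles whose base is diffeomorphic to a Euclidean space. Classifying maps identify the monoid $|\V|$ with $\bigsqcup_n\BO(n)$. Indeed, $|\V|$ is the sifted colimit, over Euclidean spaces $X$, of $\bigsqcup_n\rmB C^\infty(X,\mathrm{GL}_n)$, and the colimit of $C^\infty(X,\mathrm{GL}_n)$ is $\Sing\mathrm{GL}_n$.

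The Thom space $\Th(E)=\Sing(E/(E\setminus0))$ is a monoidal functor $\VB\to\Spaces_*$. It inverts the morphisms of $\V$ and induces $V\mapsto S^V$ on $|\V|$. Applying $\Sigma^\infty$ and group completing gives the J-homomorphism $J:\oko\to\Pic(\Sp)$.
\end{recollection}

\begin{prop}\label{prop:thom}
The zero sections induce a monoidal transformation of functors $\VB\to\G$,
\begin{equation}
\thom_E:\Th(E)\wedge\unit\to M(X,E).
\end{equation}
Its restriction to $\V$ induces an equivalence of monoid maps $\oko\to\Pic(\G)$,
\begin{equation}\label{eq:thom}
\thom_v:J(v)\otimes\unit\simeq M(*,v).
\end{equation}
\end{prop}

\begin{proof}
By adjunction, the transformation $z$ of Lemma \ref{lem:zero} is a monoidal transformation $E_+\to h_{(X,E)}|_\Sm$ of lax monoidal functors $\VB\to\PShv(\Sm)_*$. The quotient map $E_+\to E/(E\setminus0)$ is also one, between functors valued in presheaves of pointed sets. We claim that the first factors uniquely through the second.

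The space of monoidal transformations $F\to F'$ is a limit of spaces of the form
\begin{equation}
\Map_*\big(F(E_1)\wedge\dots\wedge F(E_k),F'(E)\big),
\end{equation}
indexed by morphisms $E_1\times\dots\times E_k\to E$. In our case, restriction along the quotient map is an instance of \eqref{eq:supports} on each term, and so is an inclusion of components. The transformation $z$ lies in these components, since a tuple of vectors which are not all zero is carried off the zero section of $E$. This proves the claim, and applying \eqref{eq:adjoints} gives $\thom_E$.

Now restrict to $\V$. Here $\ul P(X)\simeq P$, so the projections $X\to*$ lift to a monoidal transformation $(X,E)\to(*,[E])$, where $[E]$ is the image of $E$ under $|\V|\to\oko\to P$. The functor $M$ inverts this transformation by homotopy invariance.

Both $\Th(E)\wedge\unit$ and $M(*,[E])$ invert all morphisms of $\V$, and every object receives a morphism from some $\bbR^n\to*$. For this bundle, $\thom$ is the identity if $n=0$. Otherwise it is, by excision, the equivalence $r$ of Proposition \ref{prop:cancel}. So we have an equivalence of monoid maps $|\V|\to\Pic(\G)$. It extends uniquely to the group completion $\oko$.
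\end{proof}

We use \eqref{eq:thom} to fix the identifications $M(*,d)\simeq\Sigma^d\unit$, which are then additive in $d$.

\begin{construction}\label{con:u}
The composite $B\to\oko\to P$ is canonically null as a monoid map. So \eqref{eq:thom} gives an equivalence, monoidal in $b\in B$,
\begin{equation}
J(\varphi b)\otimes\unit\simeq M(*,\varphi b)\simeq\unit.
\end{equation}
Its adjoint is a monoidal transformation from $J\varphi:B\to\Sp$ to the constant functor at $R$. Such transformations correspond to $\einf$-ring maps out of $\Mphi=\colim J\varphi$ \cite[Theorem 3.5]{AB19}. We obtain a map of $\einf$-rings
\begin{equation}
u:\Mphi\to R.
\end{equation}
\end{construction}

\subsection{Identifying the Thom spectrum}

\begin{recollection}[Classical Pontryagin-Thom]\label{rec:classical}
Let $g:W\to X$ be a cycle for $\Omega^d_\varphi(X)$. Working on one component of $X$ at a time, embed $W$ in $X\times\bbR^n$ over $X$, with $n\geq1$. The normal bundle $\nu\simeq N_g+n$ has a $\varphi$-structure $\alpha$, and hence a Thom class $U_\nu:\Sigma^\infty\Th(\nu)\to\Sigma^{d+n}\Mphi$. Precomposing with the collapse $X_+\wedge S^n\to\Th(\nu)$ and desuspending gives a class $\cl(g)\in\Mphi^d(X)$.

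The classical theorem says that $\cl:\Omega^*_\varphi(X)\to\Mphi^*(X)$ is a ring isomorphism which commutes with pullbacks and Gysin maps \cite{Tho54,Las63,Qui71,Dol78}.
\end{recollection}

\begin{prop}\label{prop:triangle}
For every manifold $X$ we have $u_*\circ\cl=t:\Omega^d_\varphi(X)\to R^d(X)$.
\end{prop}

\begin{proof}
Keep the notation above. We first show that $u_*U_\nu$ is the composite
\begin{equation}\label{eq:thomclass}
\Th(\nu)\wedge\unit\xrightarrow{\ \thom_\nu\ }M(W,\nu)\xrightarrow{\ \alpha\ }M(*,d+n).
\end{equation}
The source is the colimit of $\Th(\nu|_V)\wedge\unit$ over the Euclidean spaces $V$ mapping to $W$. By naturality of $\thom$, the map \eqref{eq:thomclass} is given on this diagram by the cocone
\begin{equation}
J([\nu|_V])\otimes\unit\xrightarrow{\ \thom\ }M(*,[\nu|_V])\xrightarrow{\ \alpha\ }M(*,d+n).
\end{equation}
The class $U_\nu$ is given on the same diagram by $\alpha$ and the colimit cocone of $\Mphi$, suspended $d+n$ times. By the definition of $u$ and the monoidality of \eqref{eq:thom}, composing with $u$ yields the displayed cocone.

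Since $g$ is proper, $W$ is closed in $X\times S^n$. Let $w:X\times S^n\to(*,d+n)$ be the correspondence with apex $W$ and structure $\alpha$. By Construction \ref{con:supports}, $Mw$ factors through the quotient by the complement of $W$. Restriction to a tubular neighborhood identifies this quotient with $\Th(\nu)\wedge\unit$, and the factored map with \eqref{eq:thomclass}. Hence $Mw$ is the composite
\begin{equation}
M(X\times S^n)\to\Sigma^nM(X)\xrightarrow{\ \Sigma^nu_*\cl(g)\ }M(*,d+n).
\end{equation}

Now precompose with $X\otimes s_n:(X,n)\to X\times S^n$. By Proposition \ref{prop:cancel}, the first arrow becomes our identification $M(X,n)\simeq\Sigma^nM(X)$. On the other hand, the correspondence $w\circ(X\otimes s_n)$ has underlying span $X\xleftarrow{g}W\to*$. Its structure is the original one, because the framing of $S^n$ is standard on $\bbR^n$. So it induces $\Sigma^nt(g)$, and $u_*\cl(g)=t(g)$.
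\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:unit} and \ref{thm:modules}]
For $X=*$, the maps $t$ and $\cl$ are bijective by Proposition \ref{prop:point} and Recollection \ref{rec:classical}. By Proposition \ref{prop:triangle}, $u:\Mphi\to R$ is therefore an equivalence of $\einf$-rings. Together with Propositions \ref{prop:cancel} and \ref{prop:recognition}, this proves Theorem \ref{thm:modules} and the first sentence of Theorem \ref{thm:unit}.

For general $X$, it follows that $t=u_*\circ\cl$ is a ring isomorphism which commutes with pullbacks. We have already seen that it commutes with Gysin maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Theta$ be the monoidal functor
\begin{equation}
\Corr\xrightarrow{\ M\ }\G\simeq\Mod_R\xrightarrow{\ u^*\ }\Mod_{\Mphi},
\end{equation}
and put $\Gamma_\varphi=\Hom_{\Mphi}(\Theta(-),\Mphi)$. This is a lax monoidal, homotopy invariant Gysin sheaf, that is, an $\einf$-algebra in $\Gys(\Sm;\Sp)$. By \eqref{eq:adjoints}, the restriction of $\Theta$ to $\Sm$ is the monoidal functor $X\mapsto\Sigma^\infty_+X\otimes\Mphi$. So the restriction of $\Gamma_\varphi$ is $F(\Sigma^\infty_+(-),\Mphi)$ as a lax monoidal functor.

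The unit is the initial $\einf$-algebra, so the space of algebra maps $\PT_\varphi:\unit\to\Gamma_\varphi$ is contractible. The algebra $\Gamma_\varphi$ corresponds to $\Mphi$ under the monoidal equivalence $\G\simeq\Mod_{\Mphi}$. So $\PT_\varphi$ is an equivalence, and its value at the point is $u^{-1}:\End(\unit)\to\Mphi$. On homotopy groups at $X$ it is $u_*^{-1}\circ t=\cl$. Since $t$ and $\cl$ both commute with Gysin maps, the transfers of $\Gamma_\varphi$ induce the classical ones.

Finally, let $\Gamma$ be any other refinement which induces the classical Gysin maps. Its unit map $\unit\to\Gamma$ commutes with transfers, so it sends $t(g)=g_!(1)$ to $g_!(1)=\cl(g)$. It is thus the Pontryagin-Thom isomorphism on homotopy groups. In particular it is an equivalence at the point, and hence an equivalence by Proposition \ref{prop:recognition}.
\end{proof}

\begin{rem}\label{rem:decorated}
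Suppose correspondences are given further decorations, such as transfer classes. Let $\mathscr T$ be the resulting monoidal $\infty$-category, with a monoidal forgetful functor to $\Corr$, and define Gysin sheaves on $\mathscr T$ as before. Then $\Gamma_\varphi$ restricts to an $\einf$-algebra on $\mathscr T$. Its unit map is the forgetful map $\unit_{\mathscr T}\to\unit|_{\mathscr T}$ followed by the equivalence $\PT_\varphi$. So if forgetting identifies the homotopy groups of $\unit_{\mathscr T}$ with geometric cobordism in every twist, then Theorem \ref{thm:main} holds for $\mathscr T$ as well.
\end{rem}

\end{document}
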